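# A short proof of the structure theorem for the Hecke algebra of a Frobenius $P$-category

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Fix a prime $p$ and a finite $p$-group $P$. A *divisible $P$-category* $\mathcal F$, or fusion system on $P$, has the subgroups of $P$ as objects. Its morphisms are injective group homomorphisms, they include the maps $c_x\colon u\mapsto xux^{-1}$ for $x\in P$, and each of them is an $\mathcal F$-isomorphism followed by an inclusion. For $Q\le P$, we write $\iota_Q\colon Q\to P$ for the inclusion and $\mathrm{Aut}_P(Q)$ for the image of $N_P(Q)$ in $\mathrm{Aut}(Q)$.

**1.2.** The category $\mathcal F$ is a *Frobenius $P$-category*, or saturated fusion system, if every subgroup of $P$ is $\mathcal F$-isomorphic to a subgroup $T$ with the following property.

1.2.1. *$\mathrm{Aut}_P(T)$ is a Sylow $p$-subgroup of $\mathrm{Aut}_{\mathcal F}(T)$, and every $\mathcal F$-isomorphism $\theta\colon R\to T$ extends to an $\mathcal F$-morphism $N_\theta\to P$, where*
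$$N_\theta=\{x\in N_P(R)\mid \theta c_x\theta^{-1}\in \mathrm{Aut}_P(T)\}.$$

This form of the axioms is due to Roberts and Shpectorov [10]; see [1, §§I.2 and I.9] for its equivalence with Puig's form [4]. We use nothing else from the theory of fusion systems.

**1.3.** In [5], Puig attaches to $\mathcal F$ a subring of the double Burnside ring of $P$, the *Hecke algebra* of $\mathcal F$. His main structure theorem [5, Theorem 6.6], which is Theorem 4.2 below, identifies its $p$-local stable elements with those of the ordinary Burnside ring. His proof compares normalizers in $\mathcal F\times\mathcal F$, counts fully normalized morphisms modulo $p$, and treats injectivity and ranks separately [5, 6.4–6.9]. Reeh [9, Theorem D] obtains the same isomorphism by constructing a transfer for Burnside rings of fusion systems and applying it to $\mathcal F\times\mathcal F$. The unit of the stable ring is the *characteristic idempotent*, which Ragnarsson [6] first obtained as a $p$-adic limit, starting from the biset of Broto, Levi and Oliver [2, Proposition 5.5].

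**1.4.** The proof given here has two short steps. In §3 we get *one* element of length prime to $p$ which is stable on *one* side. It is the solution of a unitriangular system whose equations count orbits, so there is no divisibility to check. In §4 we divide this element by a unit of the ordinary Burnside ring. The result is automatically symmetric and idempotent, and the whole theorem follows. No product fusion system, transfer, count of fully normalized morphisms or limit is needed.

The idea of descending on the order of subgroups while comparing two actions of a normalizer comes from [2, Lemma 5.4]. Park [3] stabilizes on one side, with rational coefficients. The sums in 3.2.2 are those of the classical Burnside ring congruences, which Reeh [8] carried over to fusion systems. What I have not found elsewhere is the definition of the element by the equations of §3, and the division in §4.

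**1.5.** In §5, which is independent of §§3–4, we also shorten the proof of [5, Theorem 7.11]. This is the theorem of Ragnarsson and Stancu [7, Theorem B] that the *Frobenius condition* produces a Frobenius $P$-category. The fixed point identity 5.2.1, and the use of congruences to reach the axioms, are theirs (see also [4, Ch. 21]). The hard point is closure under restriction. In [5] it takes two inductions involving Sylow and extension arguments; here it is the single chain of congruences 5.4.1.

## 2. The framework of bisets

**2.1.** For a finite group $G$, let $\mathcal B_G$ be the Grothendieck group of finite $G$-sets, *with coefficients in $\mathbb Z_{(p)}$*. As $\mathbb Z_{(p)}$ is flat over $\mathbb Z$, the modules defined below are the localizations of those in [5], and we omit the subscript $(p)$. Congruences are modulo $p$. For $D\le G$, counting $D$-fixed points gives a linear form $x\mapsto|x^D|$, the *mark* at $D$. By Burnside's theorem, an element is determined by its marks.

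**2.2.** A $(Q,R)$-biset is a $Q\times R$-set through $(u,w)x=uxw^{-1}$. The product $X\times_PY$ makes $\mathcal B_{P\times P}$ an algebra acting on $\mathcal B_P$, and exchanging the two sides gives an anti-involution $f\mapsto f^\circ$. For an injective homomorphism $\varphi\colon Q\to P$, let $\mathrm{res}_\varphi$ be the $(Q,P)$-biset $P$ with $Q$ acting through $\varphi$, and let $\mathrm{ind}_\varphi$ be its opposite.

For a $P$-set $S$, let $m_S$ be the biset $S\times P$ with $u(x,y)w=(ux,uyw)$. This defines a unitary algebra homomorphism $m\colon\mathcal B_P\to\mathcal B_{P\times P}$, with $m_s^\circ=m_s$ and $m_s(s')=ss'$. Directly from the definitions,
$$m_{P/\varphi(Q)}=\mathrm{ind}_\varphi\,\mathrm{res}_\varphi,\qquad \mathrm{res}_\varphi\, m_s=m_{\mathrm{res}_\varphi(s)}\,\mathrm{res}_\varphi,\qquad m_s\,\mathrm{ind}_\varphi=\mathrm{ind}_\varphi\, m_{\mathrm{res}_\varphi(s)}.\tag{2.2.1}$$
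The *length* of $f\in\mathcal B_{P\times P}$ is $\ell(f)=|f|/|P|=\ell(f^\circ)$.

**2.3.** Let $\mathcal F$ be a divisible $P$-category. For an $\mathcal F$-morphism $\varphi\colon Q\to P$, put
$$\Delta_\varphi=\{(\varphi(u),u)\mid u\in Q\},\qquad f_\varphi=(P\times P)/\Delta_\varphi=\mathrm{ind}_\varphi\,\mathrm{res}_{\iota_Q},$$
and call $\Delta_\varphi$ an *$\mathcal F$-diagonal*. The *Hecke algebra* $\mathcal H=\mathcal H_{\mathcal F}$ is the span of the $f_\varphi$. It is a subalgebra by the Mackey formula, it contains $m(\mathcal B_P)$, and $\mathcal H^\circ=\mathcal H$.

The *evaluation* $v\colon\mathcal H\to\mathcal B_P$ sends $h$ to $h(1)$. Thus $v(f_\varphi)=P/\varphi(Q)$ and $|v(h)|=\ell(h)$, and the kernel $\mathcal K$ of $v$ is a left ideal.

Call $f\in\mathcal H$ *left stable* if $\mathrm{res}_\varphi f=\mathrm{res}_{\iota_Q}f$ for every $\mathcal F$-morphism $\varphi\colon Q\to P$. Let $\mathcal H^{\mathcal F}$ be the set of $f\in\mathcal H$ such that $f$ and $f^\circ$ are both left stable. Let $\mathcal B_P^{\mathcal F}$ be the unitary subalgebra of the $s\in\mathcal B_P$ with $\mathrm{res}_\varphi(s)=\mathrm{res}_{\iota_Q}(s)$ for all such $\varphi$.

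**2.4.** Subgroups and conjugates of $\mathcal F$-diagonals are $\mathcal F$-diagonals, so the marks of any $f\in\mathcal H$ vanish at all other subgroups. For an $\mathcal F$-morphism $\alpha\colon R\to P$, write $\hat\alpha=\alpha\times\mathrm{id}_P$. For $E\le R\times P$ we then have the following alternative.

2.4.1. *Either $E=\Delta_\psi$ and $\hat\alpha(E)=\Delta_{\alpha\psi}$ for an $\mathcal F$-morphism $\psi$, or neither group is an $\mathcal F$-diagonal and $|f^E|=|f^{\hat\alpha(E)}|=0$.*

The marks of $\mathrm{res}_\alpha f$ and $\mathrm{res}_{\iota_R}f$ at $E$ are $|f^{\hat\alpha(E)}|$ and $|f^E|$ respectively. This gives a criterion for stability.

2.4.2. *An element $f\in\mathcal H$ is left stable if and only if $|f^{\Delta_\varphi}|$ depends only on the domain of the $\mathcal F$-morphism $\varphi$.*

## 3. A left stable element of length prime to $p$

**3.1.** Assume that $\mathcal F$ is a Frobenius $P$-category, and let $\mathcal S$ be a set of representatives for the conjugacy classes of subgroups of $P$. For each $Q\in\mathcal S$, choose an $\mathcal F$-isomorphism $\rho_Q\colon Q\to T$ onto a subgroup satisfying 1.2.1, with $\rho_P=\mathrm{id}_P$. By Sylow's theorem in $\mathrm{Aut}_{\mathcal F}(T)$, we may arrange that
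$$\rho_Q\,\mathrm{Aut}_P(Q)\,\rho_Q^{-1}\le\mathrm{Aut}_P(T).\tag{3.1.1}$$
The groups $\Delta_{\rho_Q}$ are pairwise nonconjugate in $P\times P$. Represent the *remaining* conjugacy classes of $\mathcal F$-diagonals by groups $\Delta_\varphi$, where $\varphi$ runs over a set $\Phi$ of morphisms with domains in $\mathcal S$.

**3.2.** Let $\varphi\in\Phi$ have domain $Q$, and put
$$D=\Delta_\varphi,\qquad D^*=\Delta_{\rho_Q},\qquad N=N_{P\times P}(D),\qquad\theta=\rho_Q\varphi^{-1}.$$
If $(x,y)\in N$, then $y$ normalizes $Q$ and $c_x\varphi=\varphi c_y$. Hence $\theta c_x\theta^{-1}=\rho_Qc_y\rho_Q^{-1}$, and $x\in N_\theta$ by 3.1.1. Choose an extension $\alpha\colon N_\theta\to P$ of $\theta$ in $\mathcal F$. Then $\hat\alpha$ is defined and injective on $N$, and it maps $D$ onto $D^*$.

We can therefore define a linear form on $\mathcal B_{P\times P}$ by counting orbits: for a biset $X$, set
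$$\lambda_\varphi(X)=\big|N\backslash X^{D}\big|-\big|\hat\alpha(N)\backslash X^{D^*}\big|\in\mathbb Z.\tag{3.2.1}$$
By the Cauchy–Frobenius lemma,
$$|N|\,\lambda_\varphi(f)=\sum_{w\in N}\Big(\big|f^{D\langle w\rangle}\big|-\big|f^{\hat\alpha(D\langle w\rangle)}\big|\Big).\tag{3.2.2}$$

**Proposition 3.3.** *If $\mathcal F$ is a Frobenius $P$-category, then $\mathcal H$ contains a left stable element of length prime to $p$.*

**Proof.** Let $\varphi,\psi\in\Phi$ with $|\Delta_\psi|\le|\Delta_\varphi|$, and use the notation of 3.2 for $\varphi$. The biset $f_\psi$ has no $D^*$-fixed point. It has no $D$-fixed point either, unless $\psi=\varphi$, in which case these points form the single $N$-orbit $N/D$. So, when $\Phi$ is ordered by size of domains, the integer matrix $\big(\lambda_\varphi(f_\psi)\big)$ is unitriangular. There are thus integers $z_\psi$ such that
$$f=1+\sum_{\psi\in\Phi}z_\psi f_\psi\qquad\text{satisfies}\qquad\lambda_\varphi(f)=0\ \text{ for all }\varphi\in\Phi.$$

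We check criterion 2.4.2 by descending induction on the order of the domain. Marks are invariant under conjugation, so it suffices to show that $|f^D|=|f^{D^*}|$ for each $\varphi\in\Phi$. In 3.2.2, the terms with $w\notin D$ vanish by 2.4.1 and the induction hypothesis. What remains is $0=|D|\big(|f^D|-|f^{D^*}|\big)$. Hence $f$ is left stable.

Finally, $\ell(f_\psi)$ is the index in $P$ of the domain of $\psi$. So, modulo $p$, only the basis elements $f_\sigma$ indexed by $\mathrm{Out}_{\mathcal F}(P)=\mathrm{Aut}_{\mathcal F}(P)/\mathrm{Aut}_P(P)$ contribute to $\ell(f)$. The coefficient of $f_\sigma$ in $f$ is $|f^{\Delta_\sigma}|/|Z(P)|$. It is independent of $\sigma$, and it equals $1$ for $\sigma=\mathrm{id}_P$. Thus $\ell(f)\equiv|\mathrm{Out}_{\mathcal F}(P)|$, which is prime to $p$ by 1.2.1. ∎

## 4. The structure of the Hecke $\mathbb Z_{(p)}$-algebra

**Lemma 4.1.** *Let $\mathcal F$ be a divisible $P$-category.*

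(i) *If $g\in\mathcal H$ is left stable, then $hg=m_{v(h)}\,g$ for all $h\in\mathcal H$.*

(ii) *If $s\in\mathcal B_P^{\mathcal F}$, then $m_s$ is central in $\mathcal H$.*

(iii) *If $t\in\mathcal B_P$ and $|t|\not\equiv0$, then $t$ is invertible.*

**Proof.** For an $\mathcal F$-morphism $\varphi\colon Q\to P$, the equalities 2.2.1 give
$$f_\varphi\, g=\mathrm{ind}_\varphi\,\mathrm{res}_\varphi\, g=m_{v(f_\varphi)}\,g,\qquad m_sf_\varphi=\mathrm{ind}_\varphi\,m_{\mathrm{res}_\varphi(s)}\,\mathrm{res}_{\iota_Q}=f_\varphi\, m_s.$$
This proves (i) and (ii). Multiplication by $t$ is triangular in the basis $\{P/Q\}$, and its diagonal entries $|t^Q|\equiv|t|$ are units. This proves (iii). ∎

**Theorem 4.2** (Puig [5, Theorem 6.6]). *Let $\mathcal F$ be a Frobenius $P$-category. Then $\mathcal H^{\mathcal F}$ is closed under multiplication, and evaluation is an isomorphism of $\mathbb Z_{(p)}$-algebras*
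$$v\colon\mathcal H^{\mathcal F}\cong\mathcal B_P^{\mathcal F}.\tag{4.2.1}$$
*The sum $\mathcal K+\mathcal H^{\mathcal F}$ is a unitary subalgebra of $\mathcal H$ containing $m(\mathcal B_P^{\mathcal F})$, and it is the semidirect product $\mathcal K\rtimes\mathcal H^{\mathcal F}$. That is, the sum is direct and, for $k,k'\in\mathcal K$ and $g,g'\in\mathcal H^{\mathcal F}$,*
$$(k+g)(k'+g')=(kk'+gk')+gg',\qquad\text{with } kk'+gk'\in\mathcal K.\tag{4.2.2}$$
*Furthermore, $\mathcal H^{\mathcal F}$ centralizes $m(\mathcal B_P^{\mathcal F})$.*

**Remark 4.3.** The inverse of 4.2.1 is $s\mapsto m_se$, where $e$ is given by 4.2.3 below. By Lemma 4.1(iii), $\mathcal B_P$ is a local ring. So $e$ is the only nonzero idempotent of $\mathcal H^{\mathcal F}$, and is the characteristic idempotent of [6].

**Proof of Theorem 4.2.** Take $f$ as in Proposition 3.3. Since $|v(f^\circ)|=\ell(f)\not\equiv0$, the element $t=v(f^\circ)$ is invertible in $\mathcal B_P$. Set
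$$e=f\,m_{t^{-1}}.\tag{4.2.3}$$
As a right multiple of $f$, the element $e$ is left stable. Also $v(e^\circ)=t^{-1}v(f^\circ)=1$, so Lemma 4.1(i) gives $e^\circ e=e$. The left side is its own opposite. Therefore
$$e^\circ=e=e^2,\qquad v(e)=1.$$

Let $s\in\mathcal B_P^{\mathcal F}$. By Lemma 4.1(ii), $m_se=em_s$, so this element is left stable and equal to its opposite. It therefore lies in $\mathcal H^{\mathcal F}$, and $v(m_se)=s$.

Conversely, let $g\in\mathcal H^{\mathcal F}$. Applying $\mathrm{res}_\varphi g=\mathrm{res}_{\iota_Q}g$ to $1$ shows that $v(g)\in\mathcal B_P^{\mathcal F}$. Lemma 4.1(i) gives $eg^\circ=g^\circ$. Taking opposites and using it once more, we get
$$g=ge=m_{v(g)}\,e.$$
So $s\mapsto m_se$ is a bijection $\mathcal B_P^{\mathcal F}\to\mathcal H^{\mathcal F}$ inverse to $v$. It is multiplicative, because $e$ is idempotent and $m_s$ is central. This proves the assertions about $\mathcal H^{\mathcal F}$ and 4.2.1.

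It follows that $v^{-1}(\mathcal B_P^{\mathcal F})=\mathcal K\oplus\mathcal H^{\mathcal F}$. As $v(m_s)=s$, this module contains $m(\mathcal B_P^{\mathcal F})$, and in particular $1$. Since $\mathcal K$ is a left ideal and $\mathcal K\,\mathcal H^{\mathcal F}=0$ by Lemma 4.1(i), it is a subalgebra with the product 4.2.2. The last assertion is contained in Lemma 4.1(ii). ∎

## 5. The Frobenius condition and basic elements

**5.1.** No category is given in this section. Let $f\in\mathcal B_{P\times P}$ be *bifree*, that is, a linear combination of bisets which are free on each side. For bisets $X$ and $Y$, consider the $(P,P\times P)$-bisets $X\times Y$, with diagonal left action, and $Y\cdot(X\times1)=Y\times_P(X\times P)$. Both constructions are bilinear, and the *Frobenius condition* of [7] is
$$f\times f=f\cdot(f\times1).\tag{5.1.1}$$

Following [5, 7.7], call $f$ *basic* if $\ell(f)\not\equiv0$ and the following holds. The injective homomorphisms $\varphi\colon Q\to P$ with $\mathrm{res}_\varphi f=\mathrm{res}_{\iota_Q}f$ and $\mathrm{res}_\varphi f^\circ=\mathrm{res}_{\iota_Q}f^\circ$ are exactly the morphisms of the smallest divisible $P$-category whose Hecke algebra contains $f$.

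The condition displayed in [5, 7.8.1] is only the consequence $f(f(s)s')=f(s)f(s')$ of 5.1.1, for $s,s'\in\mathcal B_P$. The proof there uses 5.1.1 itself [5, 7.10], and the weaker condition is not enough. Indeed, let $|P|=3$ and let $\sigma$ be inversion. Then $f_\sigma$ is its own opposite, has length $1$ and acts as the identity on $\mathcal B_P$. It is not basic, since $\mathrm{res}_\sigma f_\sigma=1\ne f_\sigma$.

**5.2.** All homomorphisms below are injective, and $\varphi^{-1}$ has the image of $\varphi$ as its domain. For $\varphi\colon Q\to P$ and a biset $X$, let $\mu_X(\varphi)$ be the number of $x\in X$ with $ux=x\varphi(u)$ for all $u\in Q$. This is the mark at $\Delta_{\varphi^{-1}}$, so it is unchanged when $\varphi$ is composed on either side with a conjugation. Extend linearly and write $\mu=\mu_f$.

The biset $Y\cdot(X\times1)$ can be identified with the set of pairs $(x,y)$, with action $u(x,y)(a,b)=(b^{-1}xa,\,uyb)$. For $\varphi,\psi\colon Q\to P$, count the points $z$ such that $uz=z(\varphi(u),\psi(u))$ for all $u\in Q$. There are $\mu_X(\varphi)\mu_Y(\psi)$ of them in $X\times Y$, and $\mu_X(\varphi\psi^{-1})\mu_Y(\psi)$ in $Y\cdot(X\times1)$. So 5.1.1 implies
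$$\mu(\varphi\psi^{-1})=\mu(\varphi)\qquad\text{whenever }\mu(\psi)\ne0.\tag{5.2.1}$$
We put $\nu(\varphi)=\mu(\varphi)/|C_P(\varphi(Q))|$ and $[\varphi]=\{c_a\varphi\mid a\in P\}$.

**Lemma 5.3.** *Let $f$ be any bifree element; then $\nu$ takes its values in $\mathbb Z_{(p)}$. Let $Q\trianglelefteq R\le P$, and let $O$ be a set of homomorphisms $Q\to P$ closed under $\chi\mapsto c_a\chi c_b$ for $a\in P$ and $b\in R$. Then, with $\psi$ running over homomorphisms $R\to P$,*
$$\sum_{[\chi]\subset O}\nu(\chi)\equiv\sum_{[\psi]\,:\ \psi|_Q\in O}\nu(\psi).\tag{5.3.1}$$
*In particular, taking $Q=1$, we have for every $R\le P$*
$$\ell(f)\equiv\sum_{[\psi]}\nu(\psi).\tag{5.3.2}$$

**Proof.** By linearity, assume that $f$ is a bifree biset $X$. If $Q$ fixes $xP\in X/P$, then $ux=x\chi(u)$ defines a homomorphism $\chi\colon Q\to P$. The class $[\chi]$ depends only on $xP$; call it the *type* of $xP$. Exactly $|C_P(\chi(Q))|$ elements of $xP$ give $\chi$ itself, so $\nu(\chi)$ is the number of points of type $[\chi]$. The $p$-group $R$ permutes the points whose type lies in $O$. The left side of 5.3.1 counts these points, and the right side counts those fixed by $R$. ∎

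**Theorem 5.4** ([7, Theorem B], [5, Theorem 7.11]). *Let $f$ be bifree, of length prime to $p$, and satisfy 5.1.1. Then the homomorphisms $\varphi$ with $\mu(\varphi)\ne0$ are the morphisms of a Frobenius $P$-category $\mathcal F$, and $f$ is a left stable element of $\mathcal H_{\mathcal F}$. If also $f^\circ=f$, then $f$ is basic.*

(In [5], $f$ is assumed free on one side and equal to its opposite, so it is bifree.)

**Proof.** Call $\varphi$ *admissible* if $\mu(\varphi)\ne0$. By 5.3.2 applied to $f^\circ$, each $Q\le P$ is the image of an admissible map. For any admissible $\psi$ with image $Q$, identity 5.2.1 gives $\mu(\iota_Q)=\mu(\psi)$. Hence inclusions and conjugations are admissible, and on admissible maps $\mu$ and $\nu$ depend only on the image. By 5.2.1 again, the admissible isomorphisms between subgroups form a groupoid.

Next we show that restrictions of an admissible $\varphi\colon R\to P$ are admissible. Subgroups of $R$ are subnormal, so it is enough to treat $Q\trianglelefteq R$. Let $O$ be the set of admissible maps $Q\to P$. Then
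$$\sum_{[\chi]\subset O}\nu(\chi\varphi^{-1})\equiv\sum_{[\psi]\,:\ \psi|_Q\in O}\nu(\psi\varphi^{-1})=\sum_{[\psi]\,:\ \psi|_Q\in O}\nu(\psi)\equiv\sum_{[\chi]\subset O}\nu(\chi)\equiv\ell(f)\not\equiv0.\tag{5.4.1}$$
The four steps use, in order, 5.3.1 for $\varphi(Q)\trianglelefteq\varphi(R)$, then 5.2.1, then 5.3.1 for $Q\trianglelefteq R$, then 5.3.2. So $\chi$ and $\chi(\varphi|_Q)^{-1}$ are both admissible for some $\chi$, and therefore $\varphi|_Q$ is admissible. Thus the admissible maps form a divisible $P$-category $\mathcal F$.

Suppose that $f\notin\mathcal H_{\mathcal F}$. Among the stabilizers occurring in $f$ which are not $\mathcal F$-diagonals, take one of largest order. The mark of $f$ at this subgroup is nonzero, contrary to the definition of $\mathcal F$. So $f\in\mathcal H_{\mathcal F}$. For an $\mathcal F$-morphism $\varphi\colon Q\to P$ we have $|f^{\Delta_\varphi}|=\mu(\varphi^{-1})=\mu(\iota_Q)$, so $f$ is left stable by 2.4.2.

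To verify 1.2.1, fix $Q\le P$ and group the terms of 5.3.2 for $Q$ by the conjugacy class of their image. The class of a subgroup $T$ which is $\mathcal F$-isomorphic to $Q$ contributes
$$|\mathrm{Aut}_{\mathcal F}(T):\mathrm{Aut}_P(T)|\cdot\nu(\iota_T).$$
Hence both factors are prime to $p$ for some such $T$. Let $\theta\colon R\to T$ be an $\mathcal F$-isomorphism, and apply 5.3.1 to $R\trianglelefteq N_\theta$ and $O=[\theta]$. The left side is $\nu(\theta)=\nu(\iota_T)\not\equiv0$, so some admissible $\psi\colon N_\theta\to P$ has $\psi|_R\in[\theta]$. Composing $\psi$ with a conjugation gives an extension of $\theta$. So $\mathcal F$ is a Frobenius $P$-category.

Finally, assume that $f^\circ=f$. By 2.4, any divisible $P$-category whose Hecke algebra contains $f$ contains all admissible maps, so $\mathcal F$ is the smallest one. Its morphisms satisfy the two equalities in the definition of "basic", because $f=f^\circ$ is left stable. Conversely, $\mathrm{res}_\varphi f=\mathrm{res}_{\iota_Q}f$ gives $\mu(\varphi^{-1})=\mu(\iota_Q)\ne0$, so $\varphi$ lies in $\mathcal F$. Hence $f$ is basic. ∎

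**Acknowledgment.** Theorem 4.2 is Puig's, and Theorem 5.4 is due to Ragnarsson and Stancu; only the proofs are offered as new. Lemma 4.1(i) restates the identity $\mathcal K\,\mathcal H^{\mathcal F}=0$ of [5, Proposition 6.5]. Its use to show that $e^\circ=e$ imitates the familiar proof that a left invariant probability measure on a compact group is also right invariant.

## References

[1] M. Aschbacher, R. Kessar and B. Oliver, *Fusion systems in algebra and topology*, London Math. Soc. Lecture Note Series 391, Cambridge University Press, 2011.

[2] C. Broto, R. Levi and B. Oliver, *The homotopy theory of fusion systems*, J. Amer. Math. Soc. 16 (2003), 779–856.

[3] S. Park, *Realizing fusion systems inside finite groups*, arXiv:1508.05667.

[4] L. Puig, *Frobenius categories versus Brauer blocks*, Progress in Math. 274, Birkhäuser, 2009.

[5] L. Puig, *The Hecke algebra of a Frobenius $P$-category*, arXiv:1101.1288.

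[6] K. Ragnarsson, *Classifying spectra of saturated fusion systems*, Algebr. Geom. Topol. 6 (2006), 195–252.

[7] K. Ragnarsson and R. Stancu, *Saturated fusion systems as idempotents in the double Burnside ring*, Geom. Topol. 17 (2013), 839–904; numbering as in arXiv:0911.0085.

[8] S. P. Reeh, *The abelian monoid of fusion-stable finite sets is free*, Algebra Number Theory 9 (2015), 2303–2324.

[9] S. P. Reeh, *Transfer and characteristic idempotents for saturated fusion systems*, Adv. Math. 289 (2016), 161–211; arXiv:1306.4162.

[10] K. Roberts and S. Shpectorov, *On the definition of saturated fusion systems*, J. Group Theory 12 (2009), 679–687.
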